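\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}

\begin{document}
\title[Keller-Segel-fluid model and the critical line]{Keller-Segel-Stokes equations of porous medium type on and beyond the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Keller-Segel-Stokes system in $\R^3$ with oxygen consumption, diffusion $\Delta n^{1+\alpha}$ and chemotactic flux $\chi(c)n^q\nabla c$. The two fluxes balance on the line $\alpha=q-1$. We construct global H\"older continuous solutions for large data when $\alpha>q-1$, and on the line itself when $\alpha>1/3$. The number $1/3$ is sharp: for $0<\alpha=q-1<1/3$ we construct finite-time blow-up with linear consumption and a smooth $\chi\ge0$. For $\chi\ge0$ and increasing consumption rate, the line can be crossed as soon as $\alpha>1/2$, and the admissible range approaches $\alpha>q-4/3$ for large $\alpha$.
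\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Cauchy problem in $\R^3$ for
\begin{equation}\label{KS}
\mbox{(KS-PME)}\quad\left\{
\begin{aligned}
&\partial_tn-\Delta n^{1+\alpha}+u\cdot\nabla n=-\nabla\cdot(\chi(c)n^q\nabla c),\\
&\partial_tc-\Delta c+u\cdot\nabla c=-\kappa(c)n,\\
&\partial_tu-\Delta u+\nabla p=-n\nabla\phi,\qquad \nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
with $\alpha>0$ and $q\ge1$. Bacteria of density $n$ consume oxygen of concentration $c$ in a fluid with velocity $u$ and pressure $p$. The model goes back to Tuval et al.\ \cite{T}. Throughout we write
\[
m=1+\alpha,\qquad \delta=q-m.
\]
Since $c$ is bounded, the ratio of the chemotactic to the diffusive flux at density $n$ is of order $n^\delta$. We therefore call $\alpha=q-1$ the \emph{critical line}. Our purpose is to extend the existence theorems of Chung, Hwang, Kang and Kim \cite{CHKK} for H\"older continuous solutions up to this line, to decide what happens on it, and to go past it.

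We use their notions of solution.

\begin{definition}\label{D1} (Weak solutions)
A triple $(n,c,u)$ with $n,c\ge0$ is a weak solution on $(0,T)$ if it solves the Cauchy problem for \eqref{KS} in the sense of distributions and
\begin{gather*}
n(1+|x|+|\log n|)\in L^\infty_tL^1_x,\qquad \nabla n^{m/2}\in L^2_tL^2_x,\\
c\in L^\infty_t(H^1_x\cap L^\infty_x)\cap L^2_tH^2_x,\qquad u\in L^\infty_tL^2_x\cap L^2_tH^1_x .
\end{gather*}
\end{definition}

\begin{definition} (H\"older continuous solutions)
A weak solution is called H\"older continuous if $n$ is bounded on $\R^3\times(0,T)$ and $n,\partial_tc,\nabla^2c,\partial_tu,\nabla^2u$ are H\"older continuous on $\R^3\times(\tau,T)$ for every $\tau>0$.
\end{definition}

The initial data satisfy $n_0,c_0\ge0$, $\nabla\cdot u_0=0$ and
\begin{equation}\label{data}
(1+|x|)n_0\in L^1,\qquad n_0\in L^\infty,\qquad c_0,u_0\in W^{1,r}\ \text{ for all }2\le r<\infty .
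\end{equation}
The hypotheses on the coefficients are the following.
\begin{itemize}
\item[$(P_1)$] $\chi,\kappa$ are locally Lipschitz on $[0,\infty)$, $\kappa\ge0$, $\kappa(0)=0$, and $\nabla\phi\in W^{1,\infty}$.
\item[$(P_2)$] $\kappa'\ge\kappa_0$ for some $\kappa_0>0$.
\item[$(P_3)$] $\chi\ge0$, that is, the bacteria swim towards oxygen.
\end{itemize}
The first two are those of \cite{CHKK}, except that we impose regularity on $\kappa$ and $\nabla\phi$ explicitly, as the Schauder estimates require.

We recall what is known. For $q=1$, bounded solutions were obtained in decreasing ranges of $\alpha$ by Tao and Winkler \cite{TW}, Winkler \cite{W15,W18}, and Chung and Kang \cite{CK}. Arbitrarily small $\alpha>0$ was reached in bounded domains by Jin \cite{Jin} for constant $\chi$, and by Winkler \cite{W22} for matrix-valued sensitivities. Recently Shi, Wang and Yang \cite{SWY} proved global regularity in $\R^3$ at the end point $(q,\alpha)=(1,0)$ of the critical line, for $\chi=1$ and $\kappa(c)=c$. For $q>1$, the ranges of \cite{CHKK} are listed in Table 1; see also \cite{LL} for matrix-valued sensitivities. To our knowledge, all earlier boundedness results for large data with $q>1$ lie strictly above the critical line.

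\begin{table}[h]
\caption{Global H\"older continuous solutions}\scriptsize
\begin{tabular}{|c|c|c|}\hline
& \cite{CHKK} & this paper\\ \hline\hline
$(P_1)$ & $\alpha>\max\{2q-2,\frac{9q-8}6\}$ & $\alpha>q-1$ or $\alpha=q-1>\frac13$\\ \hline
$(P_1),(P_2)$ & $\alpha>\max\{\min\{2q-2,\frac{9q-8}6\},\frac{10q-9}8\}$ & as above\\ \hline
$(P_1)$--$(P_3)$ & as above & in addition, the region \eqref{region}\\ \hline
blow-up & & $0<\alpha=q-1<\frac13$\\ \hline
\end{tabular}
\end{table}

Our first result needs no sign condition on $\chi$.

\begin{theorem}\label{T1} (Up to the critical line)
Assume $(P_1)$ and \eqref{data}. If $\alpha>q-1$, or if $\alpha=q-1>\frac13$, then \eqref{KS} has a H\"older continuous solution on $(0,T)$ for every $T<\infty$.
\end{theorem}

For attractive sensitivities the chemotactic flux may grow faster than the diffusive one.

\begin{theorem}\label{T2} (Beyond the critical line)
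Assume $(P_1)$--$(P_3)$ and \eqref{data}. If
\begin{equation}\label{region}
q-\tfrac43<\alpha<q-1\qquad\text{and}\qquad(2\alpha+2-q)(3\alpha+4-3q)>\tfrac32,
\end{equation}
then \eqref{KS} has a H\"older continuous solution on $(0,T)$ for every $T<\infty$.
\end{theorem}

The region \eqref{region} is $0<\delta<\frac13-\frac1{2(m-\delta)}$ with $\delta<\frac13$. It contains an interval of $q$ for every $\alpha>\frac12$. The last theorem shows that the bound $\frac13$ in Theorem \ref{T1} cannot be lowered, even under $(P_1)$--$(P_3)$.

\begin{theorem}\label{T3} (Blow-up on the critical line)
Let $0<\alpha=q-1<\frac13$, $\kappa(c)=c$, $\phi=0$ and $u_0=0$. There are $0\le\chi\in C_c^\infty((0,1))$, nonnegative radial $n_0,c_0\in C^2_c(\R^3)$, and $T<\infty$ with the following property. The problem has a unique distributional solution with $u=0$ and
\[
n\in L^\infty(0,T';L^1\cap L^\infty),\quad c\in L^\infty(0,T';L^2\cap L^\infty)\qquad\text{for all }T'<T,
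\]
and $(T-t)\|n(t)\|_\infty$ has a positive finite limit as $t\uparrow T$. In particular, there is no H\"older continuous solution on $(0,T)$.
\end{theorem}

\begin{remark}
Theorems \ref{T1} and \ref{T3} decide, at every point of the closed region $\alpha\ge q-1$ except $(q,\alpha)=(\frac43,\frac13)$, whether $(P_1)$ suffices for global regularity. We leave that point open. We do not claim that \eqref{region} is optimal. The sensitivity in Theorem \ref{T3} is specially constructed, so that theorem says nothing about constant $\chi$.
\end{remark}

All three proofs use a combination of $n$ and $c$ whose gradient is proportional to the total flux, as in the haptotaxis literature \cite{CPZ}. Theorem \ref{T1} follows from an iteration over shrinking cylinders in the spirit of Kilpel\"ainen and Mal\'y \cite{KM}. For Theorem \ref{T2} we observe that, when $\chi\ge0$, the source in the equation for $\nabla c$ is controlled by the total flux, which is small where $n$ is large. There we also use the damping of $\nabla c$ by consumption, as in \cite{Jin}. For Theorem \ref{T3} we build a self-similar solution without oxygen diffusion and restore the diffusion by a finite-dimensional topological argument. This general scheme comes from \cite{MZ,MRRS}; see \cite{LZ} for its use with signal production.

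Section 2 contains preliminaries and the approximate system. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}.

\section{Preliminaries}

\subsection{Notations and useful inequalities}
We write
\[
\D=\partial_t+u\cdot\nabla,\qquad X(c)=\int_0^c\chi,\qquad P_r=\big(B_r(x)\times(t-r^2,t)\big)\cap\{t>0\},
\]
where the centre $(x,t)$ is arbitrary. Auxiliary symbols are local to each section. We use the standard theory of uniformly parabolic equations \cite{LSU} and the inequality
\begin{equation}\label{sob}
\iint|v|^{10/3}\le C\Big(\sup_t\int v^2\Big)^{2/3}\iint|\nabla v|^2 .
\end{equation}
We also use the following special case of \cite[Theorem A]{HZ}.

\begin{lemma}\label{LH}
A bounded nonnegative weak solution of $n_t=\Delta n^m+\nabla\cdot(Bn)$ in a unit cylinder, with $B$ bounded, is H\"older continuous in the half cylinder. The exponent and the norm depend only on $m$, $\|n\|_\infty$ and $\|B\|_\infty$.
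\end{lemma}

\subsection{The approximate system}
For $\varepsilon\in(0,1)$ choose smooth $D,S$ with $D(s)=ms^\alpha$ and $S(s)=s^q$ for $s\ge\varepsilon$, and with $0<D\le m$, $D(s)\ge ms^\alpha$, $0\le S(s)\le s$ on $[0,1]$. Mollify the data and $\chi,\kappa,\phi$, preserving the hypotheses in force (for $\kappa$, mollify the odd extension). Replace the first equation by
\begin{equation}\label{app}
\D n=\nabla\cdot J,\qquad J=D(n)\nabla n-S(n)\nabla X(c).
\end{equation}
This system is nondegenerate. It has a local smooth solution that decays at infinity, with $n,c\ge0$. The solution continues as long as $n$ is bounded, because then $u$ and $\nabla c$ are bounded and the De Giorgi--Nash and Schauder estimates apply.

Until the end of Section 4 we work with this solution on an interval $[0,T']$, $T'\le T$. Constants do not depend on $\varepsilon$ or $T'$. Directly from the equations,
\begin{equation}\label{basic}
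\|n(t)\|_1=\|n_0\|_1,\qquad0\le c\le\|c_0\|_\infty,\qquad\iint|\nabla c|^2\le C .
\end{equation}

\begin{lemma}\label{L22}
Let $\mu=\kappa(c)n+|\nabla c|^2$. Then
\begin{equation}\label{morrey}
\iint_{P_r}\mu\le Cr^3\qquad(0<r\le1).
\end{equation}
If $n\le M$ and $M$ is large, then
\begin{equation}\label{grad}
\|u(t)\|_\infty\le CM^{1/3},\qquad\|\nabla c(t)\|_\infty\le C(M^{1/2}+t^{-1/4}).
\end{equation}
\end{lemma}

\begin{proof}
The bound for the Stokes kernel gives
\[
|u(x,t)|\le C+C\int_0^t\!\!\int\frac{n(y,t-s)}{(|x-y|+\sqrt s)^3}\,dy\,ds .
\]
By conservation of mass, $\int_{B_r}|u|\le Cr^2$ for $r\le1$. Testing the equation of $c$ with $(1+c)\zeta^2$, for a cutoff $\zeta$ adapted to $P_r$, gives \eqref{morrey}. Splitting the integral at $|x-y|=M^{-1/3}$ gives the bound for $u$.

Let $L(t)=\|\nabla c(t)\|_\infty$. Duhamel's formula for $\partial_t-\Delta+M$, with $\nabla c_0\in L^6$, yields
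\[
L(t)\le Ct^{-1/4}+C\int_0^te^{-M(t-s)}(t-s)^{-1/2}\big(M+M^{1/3}L(s)\big)\,ds .
\]
The kernel maps $1$ and $s^{-1/4}$ to at most $CM^{-1/2}$ times themselves. So for large $M$ the term with $L(s)$ can be absorbed.
\end{proof}

\begin{lemma}\label{L23}
If $n$ is bounded independently of $\varepsilon$ and $T'$, then \eqref{KS} has a H\"older continuous solution on $(0,T)$.
\end{lemma}

\begin{proof}
The approximate solutions exist on $[0,T]$. By \eqref{grad} and the energy estimates, $u$ and $c$ are bounded in the spaces of Definition \ref{D1}. Testing \eqref{app} with $(1+|x|^2)^{1/2}$ bounds the first moment. With $\tilde S(n)=\int_0^nS(s)s^{-1}ds\le Cn$,
\[
\frac d{dt}\int n\log n+\int\frac{D(n)}n|\nabla n|^2=-\int\tilde S(n)\Delta X(c)\le C(1+\|\nabla c\|_{H^1}^2).
\]
This gives the remaining bounds of Definition \ref{D1} and bounds $n_t$ in $L^2_tH^{-1}_x$. By the Aubin--Lions--Dubinskii lemma a subsequence converges to a weak solution.

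For $t\ge\tau>0$ the drift $B=-u-n^{q-1}\nabla X(c)$ is bounded, so $n$ is H\"older continuous by Lemma \ref{LH}. The Leray projection of $n\nabla\phi$ is then H\"older continuous as well, since $n\in L^\infty_tL^2_x$. The $L^p$ and Schauder estimates for $u$ and $c$ finish the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Here $\delta\le0$. Let $M=n(x_0,t_0)$ be the maximum of $n$ on $\R^3\times[0,T']$. We show that $M$ cannot be large. Put
\[
\lambda=M^\delta\le1,\qquad h(s)=m\int_1^s\sigma^{-1-\delta}d\sigma,\qquad g=h^{-1},\qquad w=h(n/M)-\lambda X(c).
\]
Let $X_*=\max_{[0,\|c_0\|_\infty]}|X|$. There are $l_0$, $d>0$ and $\vartheta\in(0,1)$, independent of large $M$, such that
\begin{equation}\label{l0}
w(x_0,t_0)\ge l_0+d,\qquad l_0-\lambda X_*\ge h(\vartheta).
\end{equation}
Indeed, take $l_0=-X_*-1$ if $\delta=0$, and $l_0=\frac12h(\frac12)$ if $\delta<0$. On $\{w>l_0\}$ we have $n\ge\vartheta M>\max\{1,\|n_0\|_\infty\}$ and
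\[
\D(n/M)=M^\alpha\nabla\cdot\big((n/M)^q\nabla w\big),\qquad n/M=g(w+\lambda X(c)).
\]

\subsection{Local energy estimate}
Let $Q_r=B_r(x_0)\times(t_0-M^{-\alpha}r^2,t_0]$. For $l\ge l_0$ let $z=(w-l)_+$. This function is bounded and vanishes at $t=0$. We extend $z$ and $\mu$ by zero to $t<0$.

\begin{lemma}
If $r\le\min\{1,M^{\alpha-1/3}\}$, there is a cutoff $\zeta$ for $Q_r$, equal to $1$ on $Q_{r/2}$, such that
\begin{equation}\label{EE}
\sup_t\int z^2\zeta^2+M^\alpha\iint|\nabla(z\zeta)|^2\le\frac{CM^\alpha}{r^2}\iint_{Q_r}z^2+C\lambda\iint_{Q_r}\mu .
\end{equation}
\end{lemma}

\begin{proof}
On $\{z>0\}$ set
\[
\Phi=\int_0^z\sigma g'(l+\sigma+\lambda X)\,d\sigma,\qquad\Psi=g(l+z+\lambda X)-g(l+\lambda X),
\]
and set $\Phi=\Psi=0$ elsewhere. By \eqref{l0} all arguments of $g$ lie in $[h(\vartheta),0]$. Hence $\Phi$ is comparable to $z^2$, $|\Psi|\le Cz$, and $|\nabla\Psi|\le C(|\nabla z|+z|\nabla c|)$. The chain rule gives
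\[
\D\Phi=z\,\D(n/M)-\lambda\Psi\chi(c)\big(\Delta c-\kappa(c)n\big).
\]
Multiply by $\zeta^2$ and integrate by parts. By \eqref{grad}, $|\D\zeta|\le CM^\alpha r^{-2}$. The last term contributes at most
\[
C\lambda\int\big(\zeta|\nabla z|+z|\nabla\zeta|\big)\zeta|\nabla c|+C\lambda\int\mu\zeta^2 .
\]
Young's inequality and $\lambda\le1\le M^\alpha$ give \eqref{EE}.
\end{proof}

\subsection{The iteration}
Fix $0<\gamma<\min\{\alpha,\frac13\}$, with $2\gamma<\alpha-\frac13$ if $\delta=0$. Put
\begin{gather*}
r_j=2^{-j}M^{\gamma-1/3},\qquad\tau_j=M^{-\alpha}r_j^2,\\
b_j=C_1\big(\lambda\min\{1,M\tau_j\}+\tau_j^{1/2}+2^{-j}M^{-3\gamma}\big).
\end{gather*}
Then $b_{j+1}\ge b_j/4$. By \eqref{morrey} and \eqref{grad}, $\lambda r_j^{-3}\iint_{Q_{r_j}}\mu\le b_j$ if $C_1$ is large. Define
\[
l_{j+1}=l_j+K\sqrt{b_j},\qquad Y_j=\frac1{r_j^3\tau_j}\iint_{Q_{r_j}}(w-l_j)_+^2 .
\]
Since $|\{n(t)\ge\vartheta M\}|\le C/M$, we have $Y_0\le CM^{-3\gamma}\le b_0$. If $Y_j\le b_j$, then \eqref{sob} and \eqref{EE} give
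\[
Y_{j+1}\le C(Y_j+b_j)^{5/3}(l_{j+1}-l_j)^{-4/3}\le CK^{-4/3}b_j\le b_{j+1}
\]
for a fixed large $K$. Thus $Y_j\to0$, and by continuity $w(x_0,t_0)\le l_0+K\sum_j\sqrt{b_j}$. Now
\[
\sum_j\big(\lambda\min\{1,M\tau_j\}\big)^{1/2}\le
\begin{cases}CM^{\delta/2}\log M,&\delta<0,\\ CM^{(1/3+2\gamma-\alpha)/2},&\delta=0.\end{cases}
\]
So $\sum_j\sqrt{b_j}\to0$ as $M\to\infty$, which contradicts \eqref{l0} for large $M$. Lemma \ref{L23} completes the proof.\qed

\section{Proof of Theorem \ref{T2}}

Put $k=2(2\alpha+2-q)$. Then \eqref{region} says that $\delta>0$, $k>3$ and
\[
\gamma:=\tfrac13-\tfrac1k-\delta>0 .
\]
We first bound $\nabla c$ in $L^\infty_tL^k_x$. Let
\[
\rho(s)=\int_s^\infty\frac{D}{\max\{S,1\}},\qquad w=\rho(n)+X(c).
\]
On $\{n\ge1\}$ we have $\rho(n)=\frac m\delta n^{-\delta}$ and $J=-n^q\nabla w$. Define
\[
e(t)=\int_{\{n>1\}}\frac{|J|^2}{n^q},\qquad Y=\int_0^{T'}\Big(e+\int n^2\Big),\qquad Z=\iint\big(|\nabla^2c|^2+n|\nabla c|^k\big).
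\]

\begin{lemma}\label{L41}
For every $\eta>0$ we have $Y\le\eta Z+C_\eta$.
\end{lemma}

\begin{proof}
The functional $\mathcal F=\int\big(\int_0^n\rho+nX(c)\big)$ is bounded by \eqref{basic}, and
\[
\mathcal F'=-\int J\cdot\nabla w+\int n\chi(c)\big(\Delta c-\kappa(c)n\big).
\]
On $\{n<1\}$,
\[
-J\cdot\nabla w=(D\nabla n-S\nabla X)\cdot(D\nabla n-\nabla X)\ge-C|\nabla c|^2 .
\]
Hence
\begin{equation}\label{Ebound}
\int_0^{T'}e\le\eta Z+C_\eta\iint n^2+C .
\end{equation}
For $N\ge1$, H\"older's inequality and the embedding $W^{1,1}\subset L^{3/2}$ give
\[
\int n^2\le CN+C\|(n^{5/3}-N^{5/3})_+\|_{3/2}\le CN+C\int_{\{n>N\}}n^{2/3}|\nabla n| .
\]
On $\{n>N\}$ we have $mn^\alpha|\nabla n|\le|J|+Cn^q|\nabla c|$. Therefore
\[
n^{2/3}|\nabla n|\le Cn^{\frac53-\frac k4}\frac{|J|}{n^{q/2}}+Cn^{-\gamma}(n^2)^{1-\frac1k}(n|\nabla c|^k)^{\frac1k}.
\]
Since $\frac53-\frac k4<1$ and $\gamma>0$, a large $N$ gives $\int n^2\le\eta'(e+\int n|\nabla c|^k)+C_{\eta'}$ for any $\eta'>0$. Combine this with \eqref{Ebound}.
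\end{proof}

Conservation of mass alone controls $u$ only in a critical space. The next lemma improves on this by using $X\ge0$.

\begin{lemma}\label{L42}
We can write $u=u_1+u_2$ with $\sup_t\|u_1\|_{16/5}\le C$ and $\iint|u_2|^{k+2}\le CY$.
\end{lemma}

\begin{proof}
Let $\tilde n=(\delta w/m)^{-1/\delta}$. On $\{\tilde n>1\}$ we have $n\ge\tilde n$, because $X\ge0$. On that set, since $\frac k4+\delta=\frac q2$,
\[
|\nabla\tilde n^{k/4}|^2\le C\tilde n^q|\nabla w|^2\le C|J|^2n^{-q}.
\]
Sobolev's inequality gives $|\{\tilde n>L\}|\le CL^{-3k/2}e^3$ for $L\ge2$. Using $\min\{1,b\}\le\sqrt b$,
\[
\int_{\{\tilde n>L\}}n\le C\min\{1,\|n\|_2e^{3/2}L^{-3k/4}\}\le CL^{-3k/8}(\|n\|_2^2+e).
\]
On $\{\tilde n\le L\}$, either $n\le2L$ or $X(c)\ge\frac m\delta(1-2^{-\delta})L^{-\delta}$. In the second case $\kappa(c)\ge L^{-\delta}/C$ by $(P_2)$. For $r\le1$ take $L=2r^{-8/3}$. By \eqref{morrey} and $\delta<\frac13$,
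\begin{equation}\label{split}
\iint_{P_r\cap\{\tilde n\le L\}}n\le C(r^5L+r^3L^\delta)\le Cr^{19/9},\qquad\iint_{\{\tilde n>L\}}n\le Cr^kY .
\end{equation}

We have $u=e^{t\Delta}u_0-\mathbb P\int_0^te^{s\Delta}(n\nabla\phi)(t-s)\,ds$, where the Leray projection $\mathbb P$ is bounded on $L^p$ for $1<p<\infty$. The first term and the part $s\ge1$ go into $u_1$. For $r=2^{-j}$, $j\ge0$, write the integral over $r^2/4<s<r^2$ as $U_r'+U_r''$, according as $\tilde n\le L$ or $\tilde n>L$. By \eqref{split} and conservation of mass,
\[
\|U_r'(t)\|_1\le Cr^2,\quad|U_r'|\le Cr^{-8/9},\qquad\iint|U_r''|\le Cr^{k+2}Y,\quad|U_r''|\le Cr^{-1}.
\]
Hence $\|U_r'(t)\|_{16/5}\le Cr^{1/72}$ and $\iint|U_r''|^{k+2}\le CrY$. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{L43}
We have $\sup_t\int|\nabla c|^k+Z\le C(1+Y)$.
\end{lemma}

\begin{proof}
Put $G=(1+|\nabla c|^2)^{1/2}$, $V=G^{k/2-1}|\nabla c|$ and $\mathcal G=\int G^{k-2}|\nabla^2c|^2$. An integration by parts using the boundedness of $c$ gives the first of the inequalities
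\begin{equation}\label{interp}
\int V^2|\nabla c|^2\le C\mathcal G,\qquad\int V^2\le\eta\mathcal G+C_\eta\int|\nabla c|^2,
\end{equation}
and the second follows from it. The equation of $c$ yields
\[
\frac1k\frac d{dt}\int(G^k-1)+\mathcal G\le\int\big(u\cdot\nabla c+\kappa(c)n\big)\nabla\cdot(G^{k-2}\nabla c).
\]

$\bullet$ \emph{The fluid term.} It is at most $\frac18\mathcal G+C\int|u|^2V^2$. Since $\frac{16}5>3$ and $\|\nabla V\|_2^2\le C\mathcal G$, we have $\int|u_1|^2V^2\le\eta\mathcal G+C_\eta\int V^2$. Pointwise,
\[
|u_2|^2V^2\le(1+\eta|\nabla c|^2)V^2+C_\eta|u_2|^{k+2},
\]
because $G\le C_\eta|u_2|$ wherever $|u_2|^2>1+\eta|\nabla c|^2$.

$\bullet$ \emph{The consumption term.} Let $\theta=1+\eta|\nabla c|^2$ and split $n=\min\{n,\theta\}+(n-\theta)_+$. By \eqref{interp}, the first part contributes at most $C\eta\mathcal G+C_\eta\int(n+V^2)$. The second contributes
\[
-\int\kappa'(c)(n-\theta)_+V^2-\int_{\{n>\theta\}}\kappa(c)G^{k-2}\nabla c\cdot(\nabla n-\nabla\theta).
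\]
The first integral here, with its sign, is at most $-\kappa_0\int nV^2+C\int V^2+C\eta\mathcal G$. The term with $\nabla\theta$ is at most $C\eta\mathcal G$. On $\{n>\theta\}$ we have $mn^\alpha\nabla n=J+n^q\chi(c)\nabla c$. Since $\chi\kappa\ge0$,
\[
-\kappa(c)G^{k-2}\nabla c\cdot\nabla n\le CG^{k-2}|\nabla c|\frac{|J|}{n^\alpha}\le\frac{\kappa_0}2nV^2+C\Big(\frac{G^2}n\Big)^{\frac{k-2}2}\frac{|J|^2}{n^q}.
\]
Here we used $\frac{k-2}2=1+2\alpha-q$. On this set $G^2/n\le1/\eta$.

Fixing $\eta$ small and using \eqref{interp} again, we obtain
\[
\frac1k\frac d{dt}\int(G^k-1)+\frac12\mathcal G+\frac{\kappa_0}2\int nV^2\le C\Big(1+e+\int|u_2|^{k+2}+\int|\nabla c|^2\Big).
\]
Integrate in time and use \eqref{basic} and Lemma \ref{L42}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Lemmas \ref{L41} and \ref{L43} give $\sup_t\|\nabla c\|_k\le C$. Let $M=\max n$, and assume $M\ge2\max\{1,\|n_0\|_\infty\}$. For $l\ge M/2$ put $z=(n-l)_+$ and $a(l)=\sup_t|\{n(t)>l\}|\le C/M$. Testing \eqref{app} with $z$ gives
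\[
\frac d{dt}\int z^2+\frac{M^\alpha}C\int|\nabla z|^2\le CM^{\alpha+2+2\delta}a(l)^{1-2/k}.
\]
Since $\int z^2\le Ca(l)^{2/3}\int|\nabla z|^2$ and $z(0)=0$, it follows that
\[
(l'-l)^2a(l')\le\sup_t\int z^2\le CM^{2+2\delta}a(l)^{5/3-2/k}\qquad(l'>l).
\]
The exponent $\frac53-\frac2k$ exceeds $1$. Stampacchia's iteration gives $a(M/2+d)=0$ with
\[
d=CM^{1+\delta}a(M/2)^{1/3-1/k}\le CM^{1-\gamma}.
\]
Hence $M\le C$, and Lemma \ref{L23} applies.\qed

\section{Proof of Theorem \ref{T3}}

In this section $q=m<\frac43$, $\kappa(c)=c$, $u=0$, and all functions are radial. Put
\[
\beta=\frac{1-\alpha}2>\frac13>\alpha,\qquad a=\frac\alpha{6\alpha+4}<\frac1{18}.
\]
We place the singular time at $t=0$ and use the variables
\[
s=-\log|t|,\quad\xi=\frac x{|t|^\beta},\quad y=\log|\xi|,\quad n=\frac{N(\xi,s)}{|t|},\quad c=\Theta(\xi,s).
\]
With $\LL=\partial_s+\beta\xi\cdot\nabla$ and $\nu=e^{-\alpha s}$, the system becomes
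\begin{equation}\label{ss}
\LL N+N=\nabla\cdot\big(\nabla N^m-N^m\nabla X(\Theta)\big),\qquad\LL\Theta=\nu\Delta\Theta-N\Theta .
\end{equation}

\subsection{A self-similar profile}

\begin{lemma}\label{L51}
For some $0\le\chi\in C_c^\infty((0,1))$, the system \eqref{ss} with $\nu=0$ has a stationary solution $(\bar N,\bar\Theta)$, smooth and positive for $\xi\ne0$, with the following properties. Here $P=m\bar N^\alpha e^{-2y}$ and $'=\partial_y$.
\begin{itemize}
\item[(i)] $P=a$ for $y\le1$.
\item[(ii)] As $y\to\infty$, $(\log\bar N)'=-1/\beta+O(e^{-2y})$ and $P,P',P''\to0$.
\item[(iii)] $\bar\Theta$ decreases strictly from $1$ to a positive limit, and $\chi$ is supported in the range of $\bar\Theta$ over $1\le y\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a nonzero $0\le g_0\in C_c^\infty((1,2))$. For $\Lambda\ge0$ let $g=\Lambda g_0$ and solve
\begin{equation}\label{ode}
P'=P\big(\alpha(E-g)-2\big),\qquad PE'=1+\beta(E-g)-PE\big(1+m(E-g)\big),
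\end{equation}
with $(P,E)$ equal to the equilibrium $(a,2/\alpha)$ for $y\le1$. Define $\bar N$ by $m\bar N^\alpha=Pe^{2y}$. Then $(\log\bar N)'=E-g$, and the second equation reads
\begin{equation}\label{flux}
(e^{3y}\bar NPE)'=e^{3y}(\bar N+\beta\bar N').
\end{equation}
So $\mathcal M=e^{3y}\bar N(\beta-PE)$ satisfies $\mathcal M'=(3\beta-1)e^{3y}\bar N>0$ and $\mathcal M(-\infty)=0$. In particular $PE<\beta$, and hence $P'\le\alpha\beta$.

Let $\mathcal A$ be the set of $\Lambda$ for which $E>0$ at some $y\ge2$. Let $\mathcal B$ be the set of $\Lambda$ for which $E<-1/\beta$ somewhere. By \eqref{ode}, $\{E<-1/\beta\}$ is forward invariant, and so is $\{E>0\}$ for $y\ge2$. Thus $\mathcal A$ and $\mathcal B$ are disjoint and open in $[0,\infty)$, and $0\in\mathcal A$.

Suppose $\Lambda\notin\mathcal B$. Then $e^{3y}\bar N(\beta+P/\beta)\ge\mathcal M(1)$ for $y\ge1$. On bounded intervals, $P$ is therefore bounded above and below and $E$ is bounded, uniformly in $\Lambda$. So the solution is global. Integrating $(\log P)'$ over $[1,2]$ bounds $\Lambda$, so $\mathcal B\neq\emptyset$.

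Choose $\Lambda\notin\mathcal A\cup\mathcal B$. For $y\ge2$ we have $-1/\beta\le E\le0$, $P'\le-2P$, and $|E(1+mE)|\le C_1$. If $1+\beta E>2C_1P$ at some point, this persists and $E'>C_1$ from then on, which is impossible. So $0\le1+\beta E\le2C_1P=O(e^{-2y})$, and (ii) follows from \eqref{ode}.

Finally set $\bar\Theta=\exp(-\beta^{-1}\int_{-\infty}^y\bar N)$, which solves the second equation of \eqref{ss}. Define $\chi$ by $\chi(\bar\Theta)\bar\Theta'=-mg$. Then \eqref{flux} is the first equation of \eqref{ss}.
\end{proof}

\subsection{The linearized system}
Let $\sigma=\sigma(\Theta)=e^{X(\Theta)/m}$ and $W=N/\sigma$. The flux in \eqref{ss} equals $\sigma^m\nabla W^m$, so
\begin{equation}\label{Weq}
\LL W+W=\nabla\cdot(\sigma^\alpha\nabla W^m)+\frac1\alpha\nabla\sigma^\alpha\cdot\nabla W^m-\frac{\chi(\Theta)W}m\big(\nu\Delta\Theta-\sigma W\Theta\big).
\end{equation}
Put $w=W-\bar W$ and $\theta=\Theta-\bar\Theta$. The linearization with $\nu=0$ has the form
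\begin{equation}\label{lin}
w_s=(Pw_y+k_1\theta)_y+k_2w_y+k_3w+k_4\theta,\qquad\theta_s+\beta\theta_y=-k_5\theta-k_6w .
\end{equation}
The $k_i(y)$ and $k_2'$ are smooth and bounded, $k_5\ge0$, and $k_1,k_4$ vanish outside $[1,2]$. Outside $[1,2]$ the first equation is
\[
w_s=(\partial_y+2)(\partial_y+3)(Pw)-\beta w_y-w .
\]
Since $\alpha<\beta$, we can fix
\[
\frac\alpha{2\beta}<\mu<\gamma<\frac12,\qquad\frac\alpha2<\lambda_1<\min\{\alpha,\beta\mu\}.
\]
Let $\omega=(e^{\mu y}+e^y)^{-2}$. For a large constant $A$, let $\HH$ be the Hilbert space with norm
\[
\|(w,\theta)\|^2=\int_\R(e^{-2\gamma y}w^2+A\omega\theta^2)\,dy .
\]

\begin{lemma}\label{L52}
There are $\lambda\in(\frac\alpha2,\lambda_1)$, a finite rank projection $\Pi$ on $\HH$, and $v_i=(w_i,\theta_i)\in C_c^\infty(\R)^2$, $1\le i\le I$, such that the $\Pi v_i$ form a basis of $\Pi\HH$ and the following holds.

Let $-\infty\le s_-\le s_+\le\infty$. Let $v=(w,\theta)$ be a weakly continuous solution of \eqref{lin} between $s_-$ and $s_+$, with $w_y\in L^2_{\rm loc}$ and $\|v(s)\|\le Ce^{-\lambda s}$. Assume that $v(s_-)\in{\rm span}\{v_i\}$ if $s_-$ is finite, and that $\Pi v(s_+)=0$ if $s_+$ is finite. Then $v=0$.
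\end{lemma}

\begin{proof}
Let $f=e^{-\gamma y}w$. In the identity for $\frac12\frac d{ds}\int f^2$, the coefficient of $f^2$ equals $a(\gamma+2)(\gamma+3)-1-\beta\gamma\le-\frac12$ for $y\le1$. It tends to $-1-\beta\gamma$ as $y\to\infty$. Also $\omega'\le-2\mu\omega$. So, for some compact interval $K$,
\begin{align*}
\tfrac12\tfrac d{ds}\int f^2+\tfrac12\int Pf_y^2&\le-\tfrac12\int f^2+C\int_K(f^2+\theta^2),\\
\tfrac12\tfrac d{ds}\int\omega\theta^2&\le-\beta\mu\int\omega\theta^2+C\int\omega|w\theta| .
\end{align*}
Choose $A$ large to absorb $\int_K\theta^2$. Since $\omega e^{2\gamma y}\to0$ as $y\to\pm\infty$, after enlarging $K$ we get
\begin{equation}\label{linE}
\tfrac12\tfrac d{ds}\|v\|^2+\tfrac12\int Pf_y^2\le-\lambda_1\|v\|^2+C\int_Kw^2 .
\end{equation}
Galerkin approximation gives solutions for all data in $\HH$. The coefficients are bounded, so cutoffs in $y$ justify \eqref{linE} for every solution in the stated class. Thus \eqref{lin} defines a semigroup $U(s)$ on $\HH$, and $v$ is an orbit of it.

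By the Aubin--Lions lemma, the map $v(0)\mapsto w\in L^2(K\times(0,1))$ is compact. So \eqref{linE} shows that $U(1)$ has essential spectral radius at most $e^{-\lambda_1}$. Choose $\lambda\in(\frac\alpha2,\lambda_1)$ such that $U(1)$ has no spectrum of modulus $e^{-\lambda}$. Let $\Pi$ be the Riesz projection for the spectrum outside that circle, and choose the $v_i$ by density. For some $\lambda''<\lambda<\lambda'$ and all $s\ge0$,
\[
\|U(s)(1-\Pi)\|\le Ce^{-\lambda's},\qquad\|(U(s)|_{\Pi\HH})^{-1}\|\le Ce^{\lambda''s}.
\]
The condition at $s_+$, or the bound on $v$ if $s_+=\infty$, gives $\Pi v\equiv0$. The condition at $s_-$, or the bound on $v$ if $s_-=-\infty$, then gives $v=0$.
\end{proof}

\subsection{An a priori estimate}
Put $\epsilon=e^{-\lambda s}$. Since $\frac\alpha2<\lambda<\alpha$, we have $\nu\ll\epsilon\ll\sqrt\nu$ for large $s$. Also $\lambda<\beta/2$. Let $Z=m^2N^{2\alpha}$ and
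\[
\NN(s)=\sup_\xi|Z-\bar Z|+\sup_\xi\frac{|\theta|}{1+|\xi|}.
\]
At a large time $s_0$, and for $z\in\R^{I+1}$ in a fixed small ball, we take the data
\begin{equation}\label{init}
W=\zeta_R\bar W+\eta+\sum_{i\ge1}z_iw_i,\qquad\Theta=\zeta_R\Big(\bar\Theta+z_0+\sum_{i\ge1}z_i\theta_i\Big).
\end{equation}
Here $\zeta_R$ is a smooth cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$. We always take $R$ so large and $\eta>0$ so small that $R^{-1/2}$, $\eta$, and the value of $\NN(s_0)$ for $z=0$ are all at most $\nu(s_0)$.

As $\inf N>0$, there is a local classical solution, depending continuously on $z$. It continues as long as $n$ stays bounded above and away from zero. With $\Gamma$ the heat kernel, define
\[
b(s)=\int\theta(\xi,s)\Gamma(\xi,\nu)\,d\xi,\qquad\Phi_s(z)=\Big(b(s),\ \Pi\big[\mathbf 1_{\{|\xi|\ge\sqrt\nu\}}(w,\theta)(s)\big]\Big).
\]

\begin{lemma}\label{L53}
Let $s_0$ be large. If $\NN\le\epsilon$ on $[s_0,s_1]$ and $\Phi_{s_1}(z)=0$, then $\NN\le\epsilon/2$ on $[s_0,s_1]$.
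\end{lemma}

\begin{proof}
Constants below do not depend on $s_0,s_1,R,\eta$.

\emph{Step 1: pointwise bounds.} The bound on $\NN(s_0)$ gives $|z|\le C\epsilon(s_0)$. We claim that
\begin{equation}\label{range}
\chi(\Theta)=0\quad\text{and}\quad\sigma(\Theta)=\sigma(\bar\Theta)\qquad\text{unless }\tfrac12<y<\tfrac52 .
\end{equation}
For $y\le\frac12$ this follows from $|\theta|\le C\epsilon$. In $\{y\ge\frac52\}$, $c$ is a subsolution of the heat equation, so $\Theta\le\bar\Theta|_{y=5/2}+C\epsilon(s_0)$ there. This proves the claim.

Since $\frac1{2\alpha}>\frac32$, we have $|N-\bar N|\le C\epsilon(\bar Z+\epsilon)^{1/2}$. Also $\bar Z\le C\min\{1,|\xi|^4\}$ and $\epsilon\le\sqrt\nu$. Writing $\varrho=(|\xi|+\sqrt\nu)^{1/2}$, we obtain
\begin{equation}\label{wb}
|w|+|N-\bar N|\le C\epsilon\min\{1,\varrho\}.
\end{equation}
Consequently
\[
\LL\theta-\nu\Delta\theta=F:=\nu\Delta\bar\Theta-\bar N\theta-\Theta(N-\bar N),\qquad|F|\le C\epsilon\min\{1,\varrho\}.
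\]
In the variables $(x,t)$ this is the heat equation with source $F/|t|$. Thus $b'=\int F\,\Gamma(\cdot,\nu)$. Since $b(s_1)=0$, it follows that $|b|\le C\epsilon\nu^{1/4}$.

We use an elementary fact. If $0\le\tau\le\tau'$ and $|f(x)|\le(|x|+\sqrt{\tau'})^{1/2}$, then
\[
\big|e^{(\tau'-\tau)\Delta}f(x)-e^{\tau'\Delta}f(0)\big|\le C(|x|+\sqrt\tau)^{1/2}.
\]
To see this, bound the two terms separately if $|x|^2+\tau\ge\tau'/4$, and use derivative bounds otherwise. Apply it in Duhamel's formula for $\theta-b$, noting that $|\theta(s_0)-z_0|\le C\epsilon(s_0)|\xi|^{1/2}$. The result is
\[
|\theta-b|\le C\varrho\,e^{-\beta s/2}\Big(\epsilon(s_0)e^{\beta s_0/2}+\int_{s_0}^s\epsilon(s')e^{\beta s'/2}ds'\Big).
\]
Since $\lambda<\beta/2$, this gives the first of the bounds
\begin{equation}\label{tb}
|\theta|\le C\epsilon\varrho,\qquad|\nabla\theta|\le C\epsilon\nu^{-1/2}\ \text{ on compact sets}.
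\end{equation}
The second follows from Duhamel's formula over $[s-1,s]$. If $s\le s_0+1$, we use $|\nabla\theta(s_0)|\le C\epsilon(s_0)$ instead.

\emph{Step 2: the porous medium regions.} Where $\chi(\Theta)=0$,
\[
\LL Z+2\alpha Z=\sqrt Z\Delta Z+\frac\beta\alpha\frac{|\nabla Z|^2}{\sqrt Z}.
\]
Hence $f=Z-\bar Z$ solves $\LL f+2\alpha f=\sqrt Z\Delta f+B\cdot\nabla f+Vf$, with
\[
V=\frac{\Delta\bar Z-\frac\beta\alpha|\nabla\bar Z|^2/\sqrt{Z\bar Z}}{\sqrt Z+\sqrt{\bar Z}}.
\]
For $y\le0$ we have $\bar Z=a^2|\xi|^4$. With $r=\sqrt{Z/\bar Z}$ and $\beta>\alpha$,
\[
V\le a\,\frac{20-16/r}{1+r}\le4a\le\alpha .
\]
For large $y$, the equation of $\bar Z$ gives $\Delta\bar Z/\sqrt{\bar Z}\le2\alpha(1+\beta E)\to0$. So $V\le\alpha$ also for $y\ge y_1$, with some $y_1\ge3$. For $\Omega=\{y\le0\}$ or $\Omega=\{y\ge y_1\}$, the maximum principle yields
\begin{equation}\label{mp}
\sup_\Omega|f(s)|\le e^{-\alpha(s-s')}\sup_\Omega|f(s')|+C\sup_{\partial\Omega\times[s',s]}|w|\qquad(s'\le s).
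\end{equation}

\emph{Step 3: a linear limit.} Suppose the lemma fails. Then there are solutions with $s_{0,j}\to\infty$ and times $s_j\in[s_{0,j},s_{1,j}]$ such that $\NN(s_j)>\epsilon(s_j)/2$. Put
\[
(\hat w_j,\hat\theta_j)(s)=(w,\theta)(s_j+s)/\epsilon(s_j).
\]
We may assume $s_{0,j}-s_j\to s_-$ and $s_{1,j}-s_j\to s_+$.

On a compact annulus $N$ is bounded below, and $\nabla\theta\to0$ uniformly by \eqref{tb}. Subtract from \eqref{Weq} the equation of $\bar W$, and write
\begin{align*}
\nabla(\sigma^\alpha-\bar\sigma^\alpha)\cdot\nabla\bar W^m&=\nabla\cdot\big((\sigma^\alpha-\bar\sigma^\alpha)\nabla\bar W^m\big)-(\sigma^\alpha-\bar\sigma^\alpha)\Delta\bar W^m,\\
\nu\chi W\Delta\Theta&=\nabla\cdot(\nu\chi W\nabla\Theta)-\nu\nabla(\chi W)\cdot\nabla\Theta .
\end{align*}
This gives
\[
\LL w=\nabla\cdot(mN^\alpha\nabla w+F_1)+B_1\cdot\nabla w+F_2,\qquad|B_1|\le C,\quad|F_1|+|F_2|\le C\epsilon .
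\]
By the De Giorgi--Nash and Caccioppoli estimates, the $\hat w_j$ are locally equicontinuous up to the initial time, and the $\nabla\hat w_j$ are locally bounded in $L^2$. By their equation, the $\hat\theta_j$ are weakly equicontinuous in time.

Pass to a subsequence. The coefficients converge locally uniformly, and the terms containing $\nu$ disappear because $\nu\ll\epsilon$. So the limit $v$ solves \eqref{lin}. By \eqref{wb} and \eqref{tb}, on $\{|\xi|\ge\sqrt\nu\}$ the pairs are dominated by $Ce^{-\lambda s}(\min\{1,|\xi|^{1/2}\},|\xi|^{1/2})$, which lies in $\HH$. Hence $\|v(s)\|\le Ce^{-\lambda s}$, and $\Pi v(s_+)=0$ if $s_+$ is finite. Moreover $z_0=\theta(0,s_0)=o(\epsilon(s_0))$ by \eqref{tb}. So $v(s_-)\in{\rm span}\{v_i\}$ if $s_-$ is finite.

Lemma \ref{L52} gives $v=0$. Thus $\hat w_j\to0$ locally uniformly in $\xi\ne0$ and $s$. If $s_-$ is finite, then also $z=o(\epsilon(s_0))$ and $\NN(s_0)=o(\epsilon(s_0))$.

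\emph{Step 4: the contradiction.} Since $\Theta\mapsto\sigma(\Theta)\Theta$ is increasing,
\[
\LL\theta-\nu\Delta\theta+V_1\theta=\nu\Delta\bar\Theta-\sigma(\Theta)\Theta\,w\qquad\text{with }V_1\ge0 .
\]
Estimate $|\theta|$ by Duhamel's formula from time $s_j-L$, if $s_-=-\infty$. The heat kernels concentrate on the curves $s'\mapsto e^{-\beta(s_j-s')}\xi$. Uniformly on compact annuli, \eqref{tb} and Step 3 give
\[
\limsup_j|\hat\theta_j(\xi,0)|\le Ce^{(\lambda-\beta/2)L}|\xi|^{1/2}.
\]
Letting $L\to\infty$, we find $\hat\theta_j(\cdot,0)\to0$ on such annuli. If $s_-$ is finite, start from $s_{0,j}$ to reach the same conclusion. By \eqref{tb}, $|\hat\theta_j|/(1+|\xi|)$ is small for small and for large $|\xi|$. Hence its supremum at $s=0$ tends to zero.

It follows that $|Z-\bar Z|(s_j)=o(\epsilon(s_j))$ for $0\le y\le y_1$. In the two remaining regions, \eqref{mp} bounds $|Z-\bar Z|(s_j)/\epsilon(s_j)$ by $e^{(\lambda-\alpha)L}+o(1)$ for every $L$ if $s_-=-\infty$, and by $o(1)$ otherwise. Thus $\NN(s_j)=o(\epsilon(s_j))$, a contradiction.
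\end{proof}

\subsection{Conclusion of the proof}
Fix $s_0$ large. For $s_1\ge s_0$, let $\mathcal O_{s_1}$ be the open set of $z$ whose solution exists on $[s_0,s_1]$ with $\NN<\epsilon$. While $\NN\le\epsilon$, the density stays bounded, and by \eqref{range} and the minimum principle it stays away from zero. So the solution continues. By Lemma \ref{L53}, the zeros of $\Phi_{s_1}$ in $\mathcal O_{s_1}$ form a compact set as $s_1$ ranges over a bounded interval. The Brouwer degree $\deg(\Phi_{s_1},\mathcal O_{s_1},0)$ is therefore independent of $s_1$.

The map $\Phi_{s_0}$ is affine. In the basis $\Pi v_i$ its linear part is
\[
\begin{pmatrix}1+o(1)&O(e^{-1/(C\nu)})\\O(\nu^{-1})&{\rm Id}\end{pmatrix},
\]
because the $\theta_i$ vanish near $\xi=0$. This matrix is invertible. The constant part tends to $0$ as $R\to\infty$ and $\eta\to0$. Fix $R$ large. Then for all small $\eta$ the degree is $\pm1$, so for every $s_1$ some $z$ gives $\NN\le\epsilon$ on $[s_0,s_1]$.

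Let $s_1\to\infty$ and $\eta\to0$. On compact subintervals of $[-e^{-s_0},0)$, both $n$ and $\nabla c$ are uniformly bounded. By Lemma \ref{LH}, a subsequence converges to a solution with $\NN\le\epsilon$ for all $s\ge s_0$. Its data are \eqref{init} with $\eta=0$, so they are nonnegative and belong to $C^2_c$. Testing with $\exp(-h(1+|x|^2)^{1/2})$ and letting $h\to0$ shows that $n(t)$ is locally bounded in $L^1$. Comparison with the heat equation bounds $c(t)$ in $L^2$. Finally, $|t|\,\|n(t)\|_\infty\to\max\bar N$ as $t\uparrow0$. After a time shift, $T=e^{-s_0}$.

It remains to prove uniqueness. For two solutions in the stated class, $\nabla c_1$ and $\nabla c_2$ are bounded on $[0,T']$. Put $\mathfrak n=n_1-n_2\in L^{6/5}\subset\dot H^{-1}$ and $\mathfrak c=c_1-c_2$. Then
\begin{align*}
\tfrac12\tfrac d{dt}\|\mathfrak n\|_{\dot H^{-1}}^2+\int(n_1^m-n_2^m)\mathfrak n&\le C\|\mathfrak n\|_{\dot H^{-1}}\big(\|n_1^m-n_2^m\|_2+\|\mathfrak c\|_{H^1}\big),\\
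\tfrac12\tfrac d{dt}\|\mathfrak c\|_2^2+\|\nabla\mathfrak c\|_2^2&\le C\|\mathfrak n\|_{\dot H^{-1}}\|\mathfrak c\|_{H^1}.
\end{align*}
Since $|n_1^m-n_2^m|^2\le C(n_1^m-n_2^m)\mathfrak n$, Gronwall's inequality gives $\mathfrak n=\mathfrak c=0$. A H\"older continuous solution on $(0,T)$ would have $u=0$ and would belong to this class with $n$ bounded up to $T$. So none exists.\qed

\end{document}
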